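\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hr}{H^1_{\mathrm{rad}}}
\newcommand{\ep}{\varepsilon_0}
\newcommand{\pv}{\,\mathrm{p.v.}\!}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Scattering for rough outgoing data]{A short proof of scattering for the energy-critical nonlinear Schr\"odinger equation with rough outgoing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

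\begin{abstract}
We study the defocusing quintic Schr\"odinger equation
\[
i\partial_tu+\Delta u=|u|^4u,\qquad x\in\R^3.
\]
Let $f$ be radial, of class $H^1$ near the origin and of class $H^s$ elsewhere. Bai, Shen and Wu proved that for $\frac56<s<1$ the outgoing component of $f$ generates a forward global solution that scatters. We give a short proof of their theorem, valid for $\frac12<s<1$. We replace the rough free wave by a one-dimensional wave cut off near the origin. Its effect on the rest of the solution is then a locally Lipschitz map of $H^1$, with a constant that is integrable in time. No Morawetz inequality and no supercritical Strichartz estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=F(u):=|u|^4u,\\
&u(0,x)=u_0(x),
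\end{aligned}\right.
\end{equation}
for $u(t,x)\in\C$ and $x\in\R^3$. Sufficiently regular solutions conserve both mass and energy, and hence the quantity
\[
\cE(u):=\int_{\R^3}\Big(\frac12|u|^2+\frac12|\nabla u|^2+\frac16|u|^6\Big)dx .
\]
The rescaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^1$ norm of the data. Thus $H^s$ is supercritical for $s<1$.

For data of finite energy the problem is well understood. The local theory is due to Cazenave and Weissler \cite{CW}. Bourgain \cite{B99} proved global existence and scattering for radial data (see also Tao \cite{T05}), and Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} removed the symmetry assumption.

Below $H^1$ the equation is ill-posed \cite{CCT}, so the data must be restricted. One option is to randomize them; see \cite{BOP,KMV,DLM,Sp} for the energy-critical equation on $\R^4$. A deterministic option is to ask that the rough part of the data travel away from the origin. Beceanu and Soffer \cite{BS} did this for wave equations. Beceanu, Deng, Soffer and Wu \cite{BDSW} did it for energy-subcritical NLS, with a variant of Tao's incoming/outgoing decomposition \cite{T04}. Bai, Shen and Wu \cite{BSW} then reached the critical equation \eqref{NLS}.

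\subsection{Main result}

Our aim is a simpler proof of the theorem in \cite{BSW}. Its statement uses the following definitions from \cite{BDSW}. The cutoffs $\chi$ and the projections $P$ are specified in Section \ref{sec:not}.

\begin{definition}[Outgoing and incoming components]\label{def:out}
Put
\[
J(\tau)=\int_0^{\pi/2}e^{2\pi i\tau\sin\theta}\cos\theta\,d\theta,\qquad
K(\tau)=-\frac{\chi_{\ge2}(\tau)}{2\pi i\tau},
\]
and $\mathcal Fh(\xi)=|\xi|^\alpha\int_{\R^3}e^{-2\pi ix\cdot\xi}|x|^\beta h(x)\,dx$. For radial $h$, set
\begin{align*}
h_{out}(r)&=r^{-\beta}\int_0^\infty\big(J(\rho r)-K(\rho r)\big)\rho^{2-\alpha}\mathcal Fh(\rho)\,d\rho,\\
h_{in}(r)&=r^{-\beta}\int_0^\infty\big(J(-\rho r)+K(\rho r)\big)\rho^{2-\alpha}\mathcal Fh(\rho)\,d\rho .
\end{align*}
\end{definition}

The parameter $\alpha$ cancels. In three dimensions the value $\beta=-1$ is fixed in \cite[Section 3.1]{BDSW}, and \cite{BSW} relies on the estimates proved there. We allow any $|\beta|<\frac32$. The formulas are read first for $h\in C_c^\infty(\R^3\setminus\{0\})$ and are then extended to $L^2$ by continuity; the bound needed for this is part of Lemma \ref{lem:model}.

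\begin{definition}[Modified components]
Given $\ep>0$ and a radial $f\in L^2(\R^3)$, set
\[
f_\pm=\tfrac12P_{\le1}f+\tfrac12P_{\ge1}\chi_{\le\ep}f+(P_{\ge1}\chi_{\ge\ep}f)_{out/in}.
\]
\end{definition}

\begin{thm}\label{main}
Let $\frac12<s<1$ and $\ep>0$, and let $f$ be radial with
\[
\chi_{\le\ep}f\in H^1(\R^3),\qquad \chi_{\ge\ep}f\in H^s(\R^3).
\]
Then \eqref{NLS} with $u_0=f_+$ has a solution $u\in C([0,\infty);H^s(\R^3))$. For each $T<\infty$ it is the unique solution in $(L_t^\infty L_x^2\cap L_t^8L_x^{12})([0,T]\times\R^3)$. There is $u_+\in H^s(\R^3)$ with
\[
\lim_{t\to+\infty}\|u(t)-e^{it\Delta}u_+\|_{H^1(\R^3)}=0 .
\]
The same holds backward in time for $u_0=f_-$.
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item The range $\frac56<s<1$ is the main theorem of \cite{BSW}, whose solutions belong to the uniqueness class above. To our knowledge the range $\frac12<s\le\frac56$ is new.
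\item Beyond textbook Fourier analysis we quote two results, both also used in \cite{BSW}: the Strichartz estimates and the finite-energy theory of \eqref{NLS}. Some form of the latter is unavoidable, since $f_+=\frac12f$ for every radial $f\in H^1$ supported in $|x|\le\ep$.
\end{enumerate}
\end{remark}

\subsection{The key ingredients in the proof}

We keep the outline of \cite{BDSW,BSW}. We write $u=v+w$, where $v$ carries the outgoing frequencies above a large number $N$, we bound the energy of $w$, and we compare $w$ with finite-energy solutions. Such a splitting goes back to Bourgain \cite{B98}, and such a comparison to \cite{Z,TVZ}.

In \cite{BSW}, $v$ is an exact free wave, and five space-time bounds for it are drawn from the phase-space analysis of \cite[Sections 3--4]{BDSW}. The energy of $w$ is controlled jointly with a Morawetz inequality, with a separate argument for short times. We replace these steps as follows.

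$\bullet$ \emph{A one-dimensional model.} We compute the kernel of $h\mapsto h_{out}$ and find that, modulo $H^1$, the function $f_+$ comes from the positive frequencies of a function on the line supported in $[\ep,\infty)$. One non-stationary phase estimate then confines frequency $M$ to $|x|\gtrsim1+Mt$. Defining outgoing waves by radial Riesz projections is an idea of Tao \cite{T04}, a similar kernel appears in \cite{KVZ}, and the confinement principle is that of \cite{T04,BDSW}.

$\bullet$ \emph{A rough part that vanishes near the origin.} This is the main simplification. We cut $v$ off near $x=0$ at all times, which costs a small error in $L_t^1H_x^1$. Then $v$ meets $w$ only in a region where radial $H^1$ functions are bounded, as in the exterior problem of \cite{LSZ}. The interaction becomes a locally Lipschitz map of $H^1$, and a single contraction in $L_t^1H_x^1$ serves as both the local theory and the stability theory.

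$\bullet$ \emph{A direct energy estimate.} If $\cE(w)\le N$, then $|w|^4\lesssim N|x|^{-2}$. By the confinement, $|x|^{-2}\nabla v$ has size $O(N^{-s})$ in $L_t^1L_x^2$. It follows that $\cE(w)$ starts at $O(N^{2-2s})$ and changes by $O(N^{3/2-s})$. Both are $o(N)$ when $s>\frac12$. Weighted bounds on the rough wave were used to control energy increments for random data in \cite{KMV,DLM}. In that setting Spitz \cite{Sp} showed that an $L^1_t$ bound can replace the Morawetz inequality.

\medskip

Section 2 fixes notation and collects the standard tools. Section 3 treats a general perturbation of \eqref{NLS} under two hypotheses, and Section 4 reduces Theorem \ref{main} to them. Section 5 contains the linear estimates, and Section 6 verifies the hypotheses.

\section{Preliminary}

\subsection{Notations}\label{sec:not}

Fix a smooth even function $\chi:\R\to[0,1]$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-\frac{11}{10},\frac{11}{10}]$. Put $\chi_{\le A}(x)=\chi(|x|/A)$ and $\chi_{\ge A}=1-\chi_{\le A}$. On $\R$ and on $\R^3$ we use $\widehat\phi(\xi)=\int e^{-2\pi ix\cdot\xi}\phi(x)\,dx$. The multipliers $P_{\le M}$ and $P_{\ge M}$ have symbols $\chi_{\le M}$ and $\chi_{\ge M}$, and $P_M=P_{\le2M}-P_{\le M}$. The letters $M$ and $N$ denote elements of $\{1,2,4,\dots\}$, so $P_{\ge N}=\sum_{M\ge N}P_M$. On the line, $\Pi$ is the projection onto positive frequencies:
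\begin{equation}\label{Pi}
\Pi\phi(y)=\int_0^\infty e^{2\pi iy\rho}\widehat\phi(\rho)\,d\rho
=\frac12\phi(y)+\frac{i}{2\pi}\pv\int_\R\frac{\phi(y')}{y-y'}\,dy'.
\end{equation}

We write $r=|x|$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\R^+=[0,\infty)$, and we identify a radial function with its profile. Norms are over $\R^3$ unless another domain is shown, and $\Hr$ is the radial subspace of $H^1$. The pairing of $H^{-1}$ and $H^1$, in either order, is $\langle\phi,\psi\rangle=\int\bar\phi\,\psi\,dx$. Solutions are understood in the sense of Duhamel's formula. Constants implicit in $\lesssim$ may depend on $f,s,\ep,\beta$ and the cutoffs, but never on $M$, $N$ or $t$.

Let $Y=W^{1,30/11}(\R^3)$. For an interval $I$, let $S(I)$ consist of those $w\in C(I;\Hr)$ for which
\[
\|w\|_{S(I)}:=\|w\|_{L^\infty(I;H^1)}+\|w\|_{L^5(I;Y)}<\infty .
\]
Since $Y\subset L^{30}$ and $\frac4{30}+\frac{11}{30}=\frac12$, H\"older's inequality gives
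\begin{equation}\label{FY}
\|F(z)-F(z')\|_{H^1}\lesssim\big(\|z\|_Y+\|z'\|_Y\big)^4\|z-z'\|_Y .
\end{equation}
In particular, $F$ maps $L^5(I;Y)$ continuously into $L^1(I;H^1)$.

\subsection{Basic lemmas}

The first two lemmas are the quoted results.

\begin{lem}[Strichartz estimates \cite{KT}]\label{lem:str}
Let $2\le q_j\le\infty$ and $\frac2{q_j}+\frac3{p_j}=\frac32$ for $j=1,2$. Let $I$ be an interval with left endpoint $t_0$, and put $\cD G(t)=-i\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau$. Then
\[
\|e^{it\Delta}\phi\|_{L^{q_1}(\R;L^{p_1})}\lesssim\|\phi\|_{L^2},\qquad
\|\cD G\|_{L^{q_1}(I;L^{p_1})}\lesssim\|G\|_{L^{q_2'}(I;L^{p_2'})}.
\]
\end{lem}

The pair $(5,\frac{30}{11})$ is allowed, so for radial $\phi$ and $G$,
\begin{equation}\label{strS}
\|e^{it\Delta}\phi\|_{S(\R)}\lesssim\|\phi\|_{H^1},\qquad
\|\cD G\|_{S(I)}\lesssim\|G\|_{L^1(I;H^1)} .
\end{equation}

\begin{lem}[Finite-energy theory \cite{B99,CKSTT}]\label{lem:B}
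If $u_0\in\Hr$ and $\cE(u_0)\le E_0$, then \eqref{NLS} has a global solution with $\|u\|_{S(\R)}\le C(E_0)$.
\end{lem}

This is the radial case of \cite[Theorem 1.1]{CKSTT}, combined with the persistence of regularity in \cite[Section 3]{CKSTT}. The next lemma is a form of Strauss's inequality \cite{St}.

\begin{lem}\label{lem:rad}
If $z\in\Hr$, then $r^2|z(r)|^4\lesssim\cE(z)$ for all $r>0$.
\end{lem}

\begin{proof}
We have $r^2|z(r)|^4\le4\int_r^\infty|z|^3|z'|\rho^2\,d\rho\lesssim\|z\|_{L^6}^3\|\nabla z\|_{L^2}\lesssim\cE(z)$.
\end{proof}

Finally we record the classical passage from one to three dimensions. For $\phi\in L^2(\R)$, define a radial function on $\R^3$ by
\[
\cL\phi(x)=\frac{\phi(r)-\phi(-r)}{r}.
\]

\begin{lem}\label{lem:L}
We have $\widehat{\cL\phi}=i\cL\widehat\phi$. Consequently, for $\sigma\ge0$,
\[
\|\cL\phi\|_{H^\sigma(\R^3)}^2=2\pi\|\phi-\phi(-\,\cdot)\|_{H^\sigma(\R)}^2 .
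\]
\end{lem}

\begin{proof}
A radial function has Fourier transform $\widehat h(\rho)=\frac2\rho\int_0^\infty\sin(2\pi\rho r)\,rh(r)\,dr$. For $h=\cL\phi$ with $\phi$ Schwartz, this is $\frac2\rho\int_\R\sin(2\pi\rho y)\phi(y)\,dy=i\cL\widehat\phi(\rho)$. The identity extends to $L^2$ by density, and the norms are then computed in polar coordinates.
\end{proof}

\section{A general perturbation theory}

Let $w_0\in\Hr$, and let $e:(0,\infty)\times\Hr\to\Hr$ be measurable in its first variable. We study
\begin{equation}\label{PNLS}
i\partial_tw+\Delta w=F(w)+e(t,w)
\end{equation}
with $w(0)=w_0$. The rate at which $e$ changes $\cE$ is
\[
\Lambda(t,z):=\im\big\langle(1-\Delta)z+F(z),\,e(t,z)\big\rangle ,
\]
which makes sense because $F(z)\in L^{6/5}\subset H^{-1}$. We impose two hypotheses.

\begin{enumerate}
\item[(H1)] There is a nonnegative $a\in L^1(\R^+)$ such that, for every $A>0$ and all $z,z'\in\Hr$ of norm at most $A$,
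\[
\|e(t,z)\|_{H^1}\le C_A\,a(t),\qquad
\|e(t,z)-e(t,z')\|_{H^1}\le C_A\,a(t)\|z-z'\|_{H^1}.
\]
\item[(H2)] There are $E_0>0$ and $m\in L^1(\R^+)$ such that $|\Lambda(t,z)|\le m(t)$ whenever $\cE(z)\le E_0$, and
\[
\cE(w_0)+\int_0^\infty m(t)\,dt<E_0 .
\]
\end{enumerate}

\begin{prop}\label{prop:pert}
Under {\rm(H1)} and {\rm(H2)}, equation \eqref{PNLS} has a solution $w\in S(\R^+)$ with $w(0)=w_0$.
\end{prop}

We first solve \eqref{PNLS} on any interval, bounded or not, on which $a$ has small integral. The exponential weight in the proof is Bielecki's device from the theory of ordinary differential equations \cite{Bi}.

\begin{lem}\label{lem:step}
Assume {\rm(H1)} and let $E_0>0$. There is $\delta>0$ with the following property. If $I\subset\R^+$ is a closed interval with left endpoint $t_0$ and $\int_Ia\le\delta$, and if $\phi\in\Hr$ has $\cE(\phi)\le E_0$, then \eqref{PNLS} has a solution $w\in S(I)$ with $w(t_0)=\phi$.
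\end{lem}

\begin{proof}
Let $\widetilde w$ be the solution of the unperturbed equation with $\widetilde w(t_0)=\phi$, given by Lemma \ref{lem:B}. Then $w=\widetilde w+\cD G$ solves \eqref{PNLS} if $G\in L^1(I;\Hr)$ is a fixed point of
\[
\Psi(G)=F(\widetilde w+\cD G)-F(\widetilde w)+e(t,\widetilde w+\cD G).
\]
For $\lambda\ge1$ put
\[
b(t)=\|\widetilde w(t)\|_Y,\qquad
\omega(t)=\exp\Big(-\lambda\int_{t_0}^tb^5\Big),\qquad
\|G\|_*=\int_I\omega(t)\|G(t)\|_{H^1}\,dt .
\]
By Lemma \ref{lem:B}, $0<c(\lambda,E_0)\le\omega\le1$. So $\|\cdot\|_*$ is an equivalent norm on $L^1(I;\Hr)$, and $\|\cD G\|_{S(I)}\le C(\lambda,E_0)\|G\|_*$ by \eqref{strS}.

Since $(\omega^{5/4})'=-\frac54\lambda\,\omega^{5/4}b^5$, we have $\|\omega b^4\|_{L^{5/4}(\tau,\infty)}\le\lambda^{-4/5}\omega(\tau)$. Fubini's theorem, H\"older's inequality in $t$ and \eqref{strS} therefore give
\begin{equation}\label{volterra}
\int_I\omega b^4\|\cD G\|_Y\,dt
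\le\int_I\int_\tau^\infty\omega(t)b(t)^4\|e^{i(t-\tau)\Delta}G(\tau)\|_Y\,dt\,d\tau
\lesssim\lambda^{-4/5}\|G\|_* .
\end{equation}

Now let $\|G\|_*,\|G'\|_*\le\kappa\le1$. By \eqref{FY},
\[
\|F(\widetilde w+\cD G)-F(\widetilde w+\cD G')\|_{H^1}
\lesssim\big(b^4+\|\cD G\|_Y^4+\|\cD G'\|_Y^4\big)\|\cD(G-G')\|_Y .
\]
We use \eqref{volterra} for the term with $b^4$, H\"older's inequality for the other two, and (H1) for $e$. The result is
\[
\|\Psi(G)-\Psi(G')\|_*\le\big(C_0\lambda^{-4/5}+C_1\kappa^4+C_1\delta\big)\|G-G'\|_*,
\qquad\|\Psi(0)\|_*\le C_1\delta .
\]
Here $C_0$ is absolute, and $C_1$ depends only on $\lambda$, $E_0$ and the constants in (H1). Choose $\lambda$, then $\kappa$, then $\delta$, so that $C_0\lambda^{-4/5}\le\frac16$, $C_1\kappa^4\le\frac16$ and $C_1\delta\le\frac\kappa6$. Then $\Psi$ is a contraction of the ball $\|G\|_*\le\kappa$ into itself.
\end{proof}

\begin{lem}\label{lem:id}
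Assume {\rm(H1)}. If $w\in S([0,T])$ solves \eqref{PNLS}, then
\[
\cE(w(T))=\cE(w(0))+\int_0^T\Lambda(t,w(t))\,dt .
\]
\end{lem}

\begin{proof}
This is the usual regularization. Let $G=F(w)+e(t,w)\in L^1([0,T];H^1)$. The function $w_n=P_{\le n}w$ is absolutely continuous in $H^1$, with $\partial_tw_n=i\Delta w_n-iP_{\le n}G$. Hence
\[
\frac d{dt}\cE(w_n)=\im\big\langle(1-\Delta)w_n+F(w_n),P_{\le n}G\big\rangle+\im\big\langle\Delta w_n,F(w_n)\big\rangle .
\]
In both pairings the first entry is uniformly bounded in $H^{-1}$ and converges there for each $t$, while the second converges in $L^1([0,T];H^1)$. So we may integrate in $t$ and let $n\to\infty$. In the limit, the terms without $e$ add up to $\im\langle w+F(w),F(w)\rangle=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pert}]
A solution $w\in S([0,T])$ with $w(0)=w_0$ satisfies $\cE(w(t))<E_0$ on $[0,T]$. Indeed, at a first time of equality, Lemma \ref{lem:id} would give $E_0\le\cE(w_0)+\int_0^\infty m$, contrary to (H2). Split $\R^+$ into finitely many consecutive intervals with $\int_Ia\le\delta$. The bound just proved allows us to apply Lemma \ref{lem:step} on each of them in turn.
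\end{proof}

\section{Framework of the proof}

\subsection{Linear and nonlinear decomposition}

Let $f$ be as in Theorem \ref{main}, and put $f_1=\chi_{\ge\ep}f$. Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,\ep/4]$ and $\eta=1$ on $[\ep/2,\infty)$. For a radial function $h$, define $h^\sharp$ on $\R$ by $h^\sharp(y)=yh(y)$ for $y>0$ and $h^\sharp(y)=0$ for $y\le0$. Thus $\cL h^\sharp=h$. Set
\[
g=\frac1{2\pi}f_1^\sharp .
\]
The odd function $g(y)-g(-y)$ lies in $H^s(\R)$ by Lemma \ref{lem:L}, and its product with $\eta$ is $g$. Therefore
\begin{equation}\label{g}
g\in H^s(\R),\qquad\operatorname{supp}g\subset[\ep,\infty).
\end{equation}

For a dyadic number $N$, to be chosen in Section 6, define
\[
V(t)=e^{it\partial_y^2}\Pi P_{\ge N}g,\qquad
v(t)=\cL\big(\eta V(t)\big)=\frac{\eta(r)V(t,r)}{r}.
\]
Then $v\in C(\R^+;H^s)$, and $v$ vanishes for $r\le\ep/4$. Since $H^s(\R)\subset L^\infty(\R)$ for $s>\frac12$,
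\begin{equation}\label{vpoint}
|v(t,x)|\lesssim\langle x\rangle^{-1}.
\end{equation}
On radial functions $\Delta=r^{-1}\partial_r^2\,r$, so
\[
(i\partial_t+\Delta)v=R:=\cL\big(2\eta'\partial_yV+\eta''V\big).
\]
Hence $u=v+w$ solves \eqref{NLS} with $u_0=f_+$ if $w$ solves \eqref{PNLS} with
\begin{equation}\label{edef}
e(t,z)=F(v(t)+z)-F(z)-R(t),\qquad w_0=f_+-v(0).
\end{equation}

\subsection{Proof of Theorem \ref{main} under the hypotheses (H1) and (H2)}

Proposition \ref{prop:lin} below shows that $w_0\in\Hr$ and $R\in L^1(\R^+;H^1)$. Proposition \ref{prop:ap} shows that \eqref{edef} satisfies (H1) and (H2) for large $N$. We now deduce the theorem from these facts.

\begin{proof}
Let $w\in S(\R^+)$ be given by Proposition \ref{prop:pert}. Then $u=v+w\in C(\R^+;H^s)$ solves \eqref{NLS}, and by \eqref{FY} and (H1),
\[
F(u)=F(w)+e(t,w)+R\in L^1(\R^+;H^1).
\]
So $u_+=f_+-i\int_0^\infty e^{-i\tau\Delta}F(u(\tau))\,d\tau$ belongs to $H^s$, and
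\[
\|u(t)-e^{it\Delta}u_+\|_{H^1}\le\int_t^\infty\|F(u(\tau))\|_{H^1}\,d\tau\to0\qquad(t\to+\infty).
\]

By Lemma \ref{lem:str}, $w\in L^8_tW_x^{1,12/5}\subset L_t^8L_x^{12}$. Together with \eqref{vpoint}, this puts $u$ in the stated uniqueness class. Let $u'$ be a solution in that class which agrees with $u$ at the left endpoint of an interval $I\subset[0,T]$. On $I\times\R^3$, Lemma \ref{lem:str} gives
\begin{align*}
\|u-u'\|_{L_t^\infty L_x^2}&\lesssim\|F(u)-F(u')\|_{L_t^2L_x^{6/5}}\\
&\lesssim\big(\|u\|_{L_t^8L_x^{12}}+\|u'\|_{L_t^8L_x^{12}}\big)^4\|u-u'\|_{L_t^\infty L_x^2}.
\end{align*}
Thus $u=u'$ on $I$ if $I$ is short, and finitely many such steps cover $[0,T]$.

Finally, the two kernels in Definition \ref{def:out} are complex conjugates, and $\mathcal F$ commutes with conjugation on radial functions. Hence $f_-=\overline{(\bar f\,)_+}$, and the symmetry $u(t)\mapsto\overline{u(-t)}$ gives the backward statement.
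\end{proof}

\section{Linear estimates}

All decay in time is measured by one function,
\begin{equation}\label{a}
a(t)=\sum_{M\ge N}\frac{M^{1-s}}{(1+Mt)^2},\qquad
\int_0^\infty a(t)\,dt=\sum_{M\ge N}M^{-s}\lesssim N^{-s}.
\end{equation}
It is finite for every $t>0$. The goal of this section is the following.

\begin{prop}\label{prop:lin}
We have $w_0\in\Hr$ and $\cE(w_0)\lesssim N^{2-2s}$. For $t>0$,
\begin{equation}\label{vbound}
N\|r^{-2}v\|_{L^2}+\|r^{-2}\nabla v\|_{L^2}+N^{1/2}\|r^{-3/2}v\|_{L^\infty}+\|R\|_{H^1}\lesssim a(t).
\end{equation}
\end{prop}

\subsection{The outgoing component modulo $H^1$}

\begin{lem}\label{lem:model}
For radial $h$, let $\cT h=2\pi h_{out}-\cL\Pi h^\sharp$. Then
\[
\|\cT h\|_{L^2}\lesssim\|h\|_{L^2},\qquad\|\nabla\cT h\|_{L^2}\lesssim\|r^{-1}h\|_{L^2}.
\]
In particular, $h\mapsto h_{out}$ is bounded on radial $L^2$.
\end{lem}

\begin{proof}
By density we may take $h\in C_c^\infty(0,\infty)$. Let $H$ be the odd function on $\R$ equal to $y^{\beta+1}h(y)$ for $y>0$. Evaluating $J$, and applying Lemma \ref{lem:L} to $|x|^\beta h=\frac12\cL H$, we find
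\[
J(\tau)-K(\tau)=\frac{e^{2\pi i\tau}-\chi_{\le2}(\tau)}{2\pi i\tau},\qquad
\rho^{-\alpha}\mathcal Fh(\rho)=\frac{i\widehat H(\rho)}{\rho}.
\]
Since $\widehat H(\rho)=-2i\int_0^\infty\sin(2\pi\rho y)H(y)\,dy$, it follows that
\[
2\pi r^{\beta+1}h_{out}(r)=\Pi H(r)+2i\int_0^\infty H(y)\int_0^\infty\chi_{\le2}(\rho r)\sin(2\pi\rho y)\,d\rho\,dy .
\]
After an integration by parts, the inner integral equals $(1+\psi(y/r))/(2\pi y)$, where
\[
\psi(\sigma)=\int_0^\infty\chi_{\le2}'(\tau)\cos(2\pi\sigma\tau)\,d\tau
\]
is an even Schwartz function with $\psi(0)=-1$. We apply \eqref{Pi} to $H$ and to $h^\sharp$, and substitute $y=\sigma r$:
\begin{align*}
2\pi h_{out}(r)&=\frac12h(r)+\frac i\pi\pv\int_0^\infty\sigma^\beta\Big(\frac1{1-\sigma^2}+\psi(\sigma)\Big)h(\sigma r)\,d\sigma,\\
\cL\Pi h^\sharp(r)&=\frac12h(r)+\frac i\pi\pv\int_0^\infty\frac{\sigma}{1-\sigma^2}\,h(\sigma r)\,d\sigma .
\end{align*}
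The poles at $\sigma=1$ cancel in the difference. So $\cT h(r)=\int_0^\infty\ell(\sigma)h(\sigma r)\,d\sigma$ with $\ell$ smooth on $(0,\infty)$. The expression in large parentheses vanishes to second order at $0$ and decays like $\sigma^{-2}$ at infinity, whence
\begin{equation}\label{ell}
|\ell(\sigma)|+|\sigma\ell'(\sigma)|\lesssim
\begin{cases}\sigma^{\beta+2}+\sigma,&\sigma\le1,\\ \sigma^{\beta-2}+\sigma^{-1},&\sigma\ge1.\end{cases}
\end{equation}
Integration by parts gives $\partial_r\cT h(r)=-r^{-1}\int_0^\infty(\sigma\ell)'\,h(\sigma r)\,d\sigma$. By Minkowski's inequality,
\[
\|\cT h\|_{L^2}\le\|h\|_{L^2}\int_0^\infty\frac{|\ell|}{\sigma^{3/2}}\,d\sigma,\qquad
\|\nabla\cT h\|_{L^2}\le\|r^{-1}h\|_{L^2}\int_0^\infty\frac{|(\sigma\ell)'|}{\sigma^{1/2}}\,d\sigma .
\]
(The origin is removable for $H^1(\R^3)$.) Both integrals converge by \eqref{ell}, because $|\beta|<\frac32$.
\end{proof}

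\begin{cor}\label{cor:model}
$f_+-\cL\Pi g\in\Hr$.
\end{cor}

\begin{proof}
The first two terms in the definition of $f_+$ lie in $H^1$. The third is $h_{out}$, where $h=f_1-f_0$ and $f_0=P_{\le1}f_1$. The function $f_0$ is smooth, bounded and in $H^1$, so $r^{-1}f_0\in L^2$ and $f_0^\sharp\in H^1(\R)$. Since $f_1$ vanishes near the origin, $r^{-1}h\in L^2$ as well. By Lemmas \ref{lem:model} and \ref{lem:L},
\[
2\pi(h_{out}-\cL\Pi g)=\cT h-\cL\Pi f_0^\sharp\in H^1.\qedhere
\]
\end{proof}

\subsection{Propagation on the line}

Write $V=\sum_{M\ge N}V_M$, with $V_M(t)=e^{it\partial_y^2}\Pi P_Mg$.

\begin{lem}\label{lem:prop}
For $t\ge0$ and $j=0,1,2$,
\[
\|\partial_y^jV_M(t)\|_{L^2(y\le\ep/2+Mt)}\lesssim M^{-1}(1+Mt)^{-2}.
\]
\end{lem}

\begin{proof}
We have $\partial_y^jV_M(t)=k*g$, where
\[
k(z)=M^{1+j}\int_\R e^{i\Phi(\zeta)}\varphi_j(\zeta)\,d\zeta,\qquad
\Phi(\zeta)=2\pi Mz\zeta-4\pi^2M^2t\zeta^2,
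\]
and $\varphi_j$ is a fixed smooth function supported in $[1,3]$. By \eqref{g}, only the values of $k$ at $z\le Mt-\ep/2$ contribute to the region in question. For such $z$ and for $\zeta\in[1,3]$,
\[
-\Phi'(\zeta)=2\pi M(4\pi Mt\zeta-z)\gtrsim M(1+Mt+|z|),\qquad|\Phi''|\lesssim|\Phi'|,\qquad\Phi'''=0 .
\]
Four integrations by parts give $|k(z)|\lesssim M^{-1}(1+Mt+|z|)^{-4}$. Young's inequality and $g\in L^2(\R)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $j=0$ or $1$. For $y\le\ep/2+Mt$ we use Lemma \ref{lem:prop}. For larger $y$ we use $\langle y\rangle\gtrsim1+Mt$ and $\|\partial_y^jV_M\|_{L^2(\R)}\lesssim M^{j-s}$. This gives
\[
\|\langle y\rangle^{-2}\partial_y^jV_M(t)\|_{L^2(\R)}\lesssim M^{j-s}(1+Mt)^{-2}.
\]
Sum over $M\ge N$, and apply $\|\phi\|_{L^\infty(\R)}^2\le2\|\phi\|_{L^2(\R)}\|\phi'\|_{L^2(\R)}$ to $\phi=\langle y\rangle^{-2}V$. We get
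\[
N\|\langle y\rangle^{-2}V\|_{L^2(\R)}+\|\langle y\rangle^{-2}\partial_yV\|_{L^2(\R)}+N^{1/2}\|\langle y\rangle^{-2}V\|_{L^\infty(\R)}\lesssim a(t).
\]
Since $rv=\eta V$ and $r\sim\langle r\rangle$ on the support of $\eta$, this bounds the first three terms of \eqref{vbound}. The bound for $R$ follows from Lemmas \ref{lem:L} and \ref{lem:prop}, because $\eta'$ is supported in $y\le\ep/2$.

Next, write
\[
w_0=(f_+-\cL\Pi g)+\cL\Pi P_{\le N}g+\cL\big((1-\eta)V(0)\big).
\]
The $H^1$ norms of the three terms are $O(1)$, $O(N^{1-s})$ and $O(1)$, by Corollary \ref{cor:model}, \eqref{g} and Lemma \ref{lem:prop} respectively. By \eqref{vpoint}, $\|v(0)\|_{L^6}\lesssim1$. The case $N=1$ now shows that $f_+=w_0+v(0)\in L^6$, and so $\|w_0\|_{L^6}\lesssim1$ for every $N$. Hence $\cE(w_0)\lesssim N^{2-2s}$.
\end{proof}

\section{A priori estimate}

It remains to check the two hypotheses. We take the energy threshold equal to the frequency threshold.

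\begin{prop}\label{prop:ap}
If $N$ is large enough, then $e$ and $w_0$ from \eqref{edef} satisfy {\rm(H1)} and {\rm(H2)}, with $a$ as in \eqref{a} and $E_0=N$.
\end{prop}

\begin{proof}
Fix $t>0$ and let $B=\{z\in\Hr:\cE(z)\le N\}$. Consider a product
\[
Q=v\,z_1z_2z_3z_4,\qquad z_j\in B\cup\{v\},
\]
in which any factor may be conjugated. By Lemma \ref{lem:rad} and \eqref{vpoint}, every factor is $O(N^{1/4}r^{-1/2})$. A derivative falls either on a copy of $v$ or on an element of $B$, whose gradient is $O(N^{1/2})$ in $L^2$. Hence \eqref{vbound} gives
\begin{equation}\label{Q}
\begin{aligned}
\|Q\|_{L^2}&\lesssim N\|r^{-2}v\|_{L^2}\lesssim a(t),\\
\|\nabla Q\|_{L^2}&\lesssim N\|r^{-2}\nabla v\|_{L^2}+N^{3/4}N^{1/2}\|r^{-3/2}v\|_{L^\infty}\lesssim Na(t).
\end{aligned}
\end{equation}
The difference $F(v+z)-F(z)$ is a finite sum of such products with $z_j\in\{z,v\}$. Adding the bound for $R$, we obtain
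\begin{equation}\label{ebound}
\|e(t,z)\|_{L^2}\lesssim a(t),\qquad\|e(t,z)\|_{H^1}\lesssim Na(t)\qquad(z\in B).
\end{equation}

\emph{Hypothesis} (H1). Each $Q$ is real-multilinear in its factors from $B$, and $B$ contains a fixed ball about $0$ in $\Hr$. By \eqref{Q} and homogeneity, $Q$ is a bounded multilinear map on $\Hr$, of norm $O(Na(t))$. Changing one factor at a time gives the Lipschitz bound, so both inequalities in (H1) hold with $C_A=CN(1+A)^4$. Also, $t\mapsto e(t,z)$ is continuous into $L^2$, and therefore measurable into $\Hr$.

\emph{Hypothesis} (H2). Let $z\in B$. The function $e(t,z)$ vanishes for $r\le\ep/4$, and Lemma \ref{lem:rad} gives
\[
\|F(z)\|_{L^2(r\ge\ep/4)}\lesssim\big\|r|z|^2\big\|_{L^\infty}\|z\|_{L^6}^3\lesssim N .
\]
By \eqref{ebound},
\[
|\Lambda(t,z)|\lesssim\|z\|_{H^1}\|e(t,z)\|_{H^1}+N\|e(t,z)\|_{L^2}\lesssim N^{3/2}a(t).
\]
So we may take $m=CN^{3/2}a$. By Proposition \ref{prop:lin} and \eqref{a},
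\[
\cE(w_0)+\int_0^\infty m(t)\,dt\lesssim N^{2-2s}+N^{\frac32-s}.
\]
Both exponents are less than $1$, since $s>\frac12$. The left side is therefore less than $N$ when $N$ is large. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
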